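# Counting quadrant walks by length: which series are differentially algebraic?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nature of the three-variable generating function $Q(x,y;t)$ of quadrant walks with small steps is now understood. This does not determine the nature of the series $Q(1,1;t)$ and $Q(0,0;t)$, which count all walks and excursions by length. We classify the series $Q(a,b;t)$ for all $a,b\ge0$ and all weighted models with an infinite group. Apart from the trivial excursion series of singular models, none is D-finite. Such a series is differentially algebraic exactly when the model is decoupled, or $a=b=0$ and the reversed model is decoupled, or the model and the point $(a,b)$ belong to one of three explicit families. In particular, $Q(1,1;t)$ satisfies no polynomial differential equation for 47 of the 79 unweighted models, and the same holds for $Q(0,0;t)$ for 37 of them.

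## 1. Introduction

Give each step $(i,j)\in\{-1,0,1\}^2\setminus\{(0,0)\}$ a weight $d_{i,j}\ge 0$. Let
$$Q(x,y)\equiv Q(x,y;t)=\sum_{i,j,n\ge0}q(i,j;n)x^iy^jt^n,$$
where $q(i,j;n)$ is the total weight of the $n$-step walks from $(0,0)$ to $(i,j)$ in the first quadrant. A series is *D-algebraic* if it satisfies a polynomial differential equation in each variable, and *D-transcendental* otherwise.

Of the 79 unweighted models, 23 have a finite group and a D-finite series [BMM10, BK10]. Bernardi, Bousquet-Mélou and Raschel [BBR16, BBR21] proved that $Q(x,y)$ is D-algebraic for nine more, the *decoupled* ones, and asked about the converse. The remaining 47 series are indeed D-transcendental [DHRS18, DHRS20, DH21]. The same criteria hold with weights [HS21, Dr23, DER24].

These negative results treat $x$ and $y$ as indeterminates, and do not pass to specializations. For unweighted models with an infinite group, non-D-finiteness is known for $Q(0,0)$ in the non-singular case [BRS14] and for $Q(1,1)$ in the singular case [MR09, MM14]. Asymptotic methods also reach $Q(1,1)$ for some models with zero or negative drift [DW15, Du14]. To our knowledge, none of these univariate series had been proved D-transcendental; see [BDR25] for the singular case.

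Does decoupling still govern the series in $t$ alone? We show that it does, with exceptions that can all be listed.

**Theorem 1.** *Consider the 56 unweighted models with an infinite group.*

1. *Let $a,b\ge0$ be not both zero. Then $Q(a,b;t)$ is D-algebraic but not D-finite for the 9 decoupled models, and D-transcendental for the other 47.*
2. *Among the 51 non-singular models, $Q(0,0;t)$ is D-algebraic for 14 and D-transcendental for 37. The 14 are the nine decoupled models and the reverses of models #2, #4, #7, #8, #9 of [BBR16, Table 2].*

Write the step polynomial as
$$P(x,y)=\sum d_{i,j}x^iy^j=A_+(x)y+A_0(x)+A_-(x)/y=B_+(y)x+B_0(y)+B_-(y)/x .$$
A model is *non-singular* if its steps lie in no closed half-plane through the origin. It is *singular* if its steps satisfy $i+j\ge0$ and comprise $(1,-1)$, $(-1,1)$ and at least one more. All other models have algebraic series [BMM10]. The *reversed* model has polynomial $P(1/x,1/y)$. A *rescaling* replaces $P$ by $P(cx,c'y)$ and $(a,b)$ by $(a/c,b/c')$, with $c,c'>0$. It leaves $Q(a,b)$ unchanged.

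**Theorem 2.** *Take a singular or non-singular weighted model with an infinite group, and $a,b\ge0$. In the singular case, exclude the trivial series $Q(0,0)=1$. Then $Q(a,b;t)$ is not D-finite. It is D-algebraic if and only if one of the following holds:*

* *(i) the model is decoupled;*
* *(ii) $a=b=0$ and the reversed model is decoupled;*
* *(iii) after a rescaling, $P=p_1(x+1/x)+p_2(y+1/y)+p_3(u+1/u)$, where*
  * *(A) $u=xy$ and $a=b=1$, or*
  * *(B) $u=xy$, $p_1=p_2$ and $ab=1$, or*
  * *(C) $u=x/y$, $p_3\in\{p_1,p_2\}$ and $(a,b)\in\{(1,1),(1,0),(0,1)\}$.*

Theorem 1 follows. Exactly nine of the 56 models are decoupled [BBR21]. The unweighted models with a step set as in (iii) have finite groups. Up to diagonal symmetry, reversal exchanges #1 with #3 and #5 with #6, and takes the other five out of the list.

The proof has four parts.

* We write $Q(a,b)$ as a sum along an orbit of the group, in the spirit of [MR09, KR15], and continue it in $t$ to the boundary of the domain of convergence (Section 2).
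* We attach to $(a,b)$ an element $\Delta$ of a group ring, and show that it can vanish only in cases (i)–(iii) (Section 3). We use the orbit residues of [DHRS18] and the Mordell–Weil viewpoint of [HS21].
* We show that D-algebraicity forces $\Delta=0$ (Section 4). The tool is the Stokes phenomenon of an Euler–Maclaurin expansion, whose Borel transform was studied in [CG08]. Wang and Zhong [WZ26] use this tool to prove D-transcendence for permutation classes. Proposition 8 is a variant of their Theorem 2 that controls all exponential rates on a ray, rather than the leading one.
* We treat cases (i)–(iii) with invariants, following [BBR16] (Section 5).

We recall the basic tools. The kernel is $K(x,y)=xy(tP(x,y)-1)$. With $R(x)=K(x,0)Q(x,0)$ and $S(y)=K(0,y)Q(0,y)$, one has
$$K(x,y)Q(x,y)=R(x)+S(y)-R(0)-xy.\tag{1}$$
The *group* is generated by $(x,y)\mapsto (x,A_-/(A_+y))$ and $(x,y)\mapsto(B_-/(B_+x),y)$. A function *decouples* if it equals $F(x)+G(y)$ on the curve $K=0$, with $F$ and $G$ rational over $\mathbb Q(d_{i,j},t)$. The model is *decoupled* if $xy$ decouples.

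**Notation.** We put $e(z)=\exp(2\pi iz)$ and $\kappa_m(z)=\sum_{k\ge1}k^{m-1}e(kz)$, a rational function of $e(z)$. The valuation in $t$ is denoted $\operatorname{val}$. The hypotheses of Theorem 2 are in force throughout.

## 2. An expression of $Q(a,b)$

### 2.1. The kernel curve

The curve $\mathcal E=\{K=0\}\subset\mathbb P^1\times\mathbb P^1$ has genus 1 for non-singular models and genus 0 for singular ones [FIM99, DHRS20]. Fix $M>\max(a,b)$ and take $t$ small. We choose a coordinate $z$, with $dx/K_y=\omega(t)\,dz$, such that
$$x(-z)=x(z),\qquad y(\sigma-z)=y(z),\qquad \operatorname{Im}\sigma>0 .$$

**Non-singular models.** The discriminant of $K$ in $y$ is close to $x^2$. Thus $\{|x|\le M\}$ is an annulus in the torus $\mathcal E$, as is its complement. The same holds for $y$. The four boundary curves are disjoint and homotopic. We give them period 1, call the other period $\tau$ (with $\operatorname{Im}\tau>0$), and lift them to periodic curves, listed from bottom to top:

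* $\mathcal C_1$, where $|x|=M$ and $y$ is large;
* $\mathcal C_2$, where $|y|=M$ and $x$ is small;
* $\mathcal C_3$, where $|x|=M$ and $y$ is small;
* $\mathcal C_4$, where $|y|=M$ and $x$ is large.

We have $|x|\le M$ in the *$x$-strip* between $\mathcal C_1$ and $\mathcal C_3$, and $|y|\le M$ in the *$y$-strip* between $\mathcal C_2$ and $\mathcal C_4$. Place $0$ and $\sigma/2$ at ramification points of $x$ and $y$ in these strips. Then $-\mathcal C_1=\mathcal C_3$ and $\sigma-\mathcal C_2=\mathcal C_4$. Hence
$$z\text{ on or above }\mathcal C_1\ \Longrightarrow\ z+\sigma\text{ above }\mathcal C_2,\tag{2}$$
and in particular $\operatorname{Im}\sigma>0$.

**Singular models.** In the variables $X=1/x$ and $Y=1/y$, the curve is the smooth conic
$$XY=t(d_{-1,1}X^2+d_{1,-1}Y^2+d_{0,1}X+d_{1,0}Y+d_{1,1}).$$
It can be written $UV=c_0$, with $c_0=td_{1,1}+O(t^2)$ and affine forms
$$U=X-t(d_{1,-1}Y+d_{1,0})+O(t^2),\qquad V=Y-t(d_{-1,1}X+d_{0,1})+O(t^2).$$
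Solving for $X$ and $Y$ shows that the involutions fixing $x$ and $y$ are $U\mapsto c_1/U$ and $U\mapsto c_2/U$, where
$$\operatorname{val}c_1=\operatorname{val}c_0+1,\qquad \operatorname{val}c_2=\operatorname{val}c_0-1.\tag{3}$$
We set $e(z)=\sqrt{c_1}/U$, so that $e(\sigma)=c_1/c_2$ has valuation 2. The periods are the integers, and $x,y\to0$ as $\operatorname{Im}z\to\pm\infty$. Here the "strips" are the components of $\{|x|<M\}$ and $\{|y|<M\}$ that contain an upper half-plane.

**Common notation.** Let $W$ be the $\mathbb Q$-vector space of functions $z(t)$ that represent points of $\mathcal E$ algebraic over $\mathbb C(t)$. Let $L=\mathbb Z+\mathbb Z\tau+\mathbb Z\sigma$, omitting $\tau$ in the singular case. These generators are independent because the group is infinite. We write $L_{\mathbb Q}$ for the $\mathbb Q$-span of $L$, and $\equiv$ for congruence modulo $L$. Let $\mathbb K$ be the field generated by $\omega$ and the algebraic functions of $t$.

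Choose $\alpha$ in the $x$-strip, $\beta$ in the $y$-strip, and $\gamma,\delta$, with
$$x(\alpha)=a,\qquad y(\beta)=b,\qquad x(\gamma)=\infty,\qquad y(\delta)=\infty.$$
For a singular model with $a=0$ (resp. $b=0$), all terms involving $\alpha$ (resp. $\beta$) are omitted. Finally, put
$$h(z)=x(z)y(z),\qquad g(z)=h(-z)-h(z).$$

The functions $\omega,\tau,\sigma$, and any finitely many elements of $W$ and $\mathbb K$, continue to the universal cover $\mathcal T$ of $\mathbb C$ minus a suitable finite set. Let $\Omega$ be the component of $\{\operatorname{Im}\sigma>0\}\subset\mathcal T$ containing our small values of $t$.

### 2.2. Summation along an orbit

If $K(a,b)\ne0$, set
$$f=K(a,b)Q(a,b)+ab=R(a)+S(b)-R(0),$$
$$E(\xi)=g(\xi+\alpha)+g(\xi-\alpha)-g(\xi+\beta)-g(\xi-\beta).$$
Otherwise $a=b=0$ and $d_{-1,-1}=0$, and by symmetry we assume $d_{0,-1}\ne0$. Then $x$ vanishes at $\alpha$ to order $j=1$ if $d_{-1,0}\neq0$, and to order $j=2$ if not. In this case set
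$$f=t\,d_{0,-1}\,x^{(j)}(\alpha)\,Q(0,0)=(R\circ x)^{(j)}(\alpha),$$
$$E(\xi)=g^{(j)}(\xi+\alpha)+(-1)^jg^{(j)}(\xi-\alpha).$$

**Proposition 3.** *The function $f$ continues meromorphically to $\Omega$, where*
$$f=f_0+\sum_{k\ge k_0}\Phi(k\sigma),\qquad \Phi(\xi)-\Phi(-\xi)=E(\xi).$$
*Here $f_0$ is meromorphic on $\mathcal T$. The function $\Phi$ is a finite combination, with coefficients holomorphic on $\mathcal T$, of series $\sum_{n\ge0}\kappa_l(\xi+z_i+n\tau)$ with $z_i\in W$. In the singular case only the terms $n=0$ appear.*

*Proof.* Put $r(z)=R(x(z))$ and $s(z)=S(y(z))-R(0)$ on the respective strips. By (1), $r+s=h$ on their intersection.

Suppose the model is non-singular. Write $h=h_++h_-+\text{const}$, where the 1-periodic function $h_+$ collects the poles below $\mathcal C_2$ and vanishes at $+i\infty$, while $h_-$ collects those above $\mathcal C_3$ and vanishes at $-i\infty$. Then $\varphi(z)=h_-(-z)-h_+(z)$ has the form required of $\Phi$. It is holomorphic on and above $\mathcal C_2$, and $\varphi(z)-\varphi(-z)=g(z)$. Set
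$$\tilde r(z)=h_-(z)+h_-(-z)+\sum_{k\ge1}\big(\varphi(k\sigma+z)+\varphi(k\sigma-z)\big),$$
$$\tilde s(z)=-\sum_{k\ge0}\big(\varphi(k\sigma+z)+\varphi(k\sigma+\sigma-z)\big).$$
By (2) and their symmetries, $\tilde r$ and $\tilde s$ are holomorphic functions of $x$ and of $y$, respectively, on the closed disc of radius $M$. Their sum is $h_++h_-$.

Hence $r-\tilde r$ and $\tilde s-s+\text{const}$ agree on $\mathcal C_2$ and $\mathcal C_3$. Every boundary value of one is thus an interior value of the other, and both are constant by the maximum principle. So $f$ equals $\tilde r(\alpha)+(h-\tilde r)(\beta)$ or $\tilde r^{(j)}(\alpha)$. We obtain $\Phi$ by replacing $g$ with $\varphi$ in the definition of $E$.

Suppose the model is singular. For $\operatorname{Im}z$ large, (1) also applies at $-z$ and gives $r(z)+s(z+\sigma)=h(-z)$. Thus $s(z)=-\sum_{k\ge0}g(z+k\sigma)$ and $r=h-s$. Take $\Phi(\xi)=g(\xi+\alpha)-g(\xi+\beta)$. ∎

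**Lemma 4.** *The boundary of $\Omega$ in $\mathcal T$ contains an arc near which $\sigma$ is a local coordinate, and on which $\sigma$ describes a compact real interval $I$ containing no integer.*

*Proof.* It suffices to show that $\Omega\ne\mathcal T$. In the singular case this holds because $e(\sigma)$ is a non-constant algebraic function.

In the non-singular case, write $\sigma=u+v\tau$ with $u,v$ real. Two branch points of $x$ tend to $0$ with $t$, and two tend to $\infty$, so the $j$-invariant is not constant. Hence monodromy acts on $(u,v)$ by integral affine maps whose linear parts form a subgroup of finite index in $SL_2(\mathbb Z)$.

If $\Omega=\mathcal T$, the orbit of $(u,v)$ lies in the half-plane $v>0$ and in all its images, so it is bounded. No non-zero vector has a bounded orbit under the linear parts, so $(u,v)$ is a fixed point. It is then rational and independent of $t$, and the group is finite, a contradiction. ∎

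## 3. An obstruction and its exceptions

### 3.1. Orbit sums

The *orbit sum* at $z\in W/L$ of a function on $\mathcal E$ is the sum of its polar parts at the points $z+k\sigma$, $k\in\mathbb Z$, each written in the local coordinate $\xi$. We say that the function has *divisor* $\Delta=\sum\Delta(z)[z]\in\mathbb Z[W/L]$ and *order* $m$ if its orbit sums are $c\,\Delta(z)\xi^{-m}$ for some $c\in\mathbb K^*$. Write $\langle z\rangle=[z]+[-z]$. When $d_{1,1}=0$, take $\gamma$ at the point $(\infty,\infty)$. The next lemma is essentially in [DHRS18, HS21].

**Lemma 5.** *The function $g$ has the following divisor and order.*

| Type | Condition | Divisor $\Delta_0$ | Order |
|---|---|---|---|
| I | $d_{1,1}\ne0$ | $\langle\gamma\rangle-\langle\delta\rangle$ | 1 |
| II | $d_{1,1}=0$, $d_{1,0}d_{0,1}\ne0$ | $[\gamma]-[-\gamma]$ | 2 |
| III | otherwise | $[\gamma]$, with $2\gamma\equiv0$ | 3 |

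*A function $h_1$ on $\mathcal E$, rational over $\mathbb Q(d_{i,j},t)$ and with poles only at finite $z$, decouples if and only if the orbit sums of $h_1(-z)-h_1(z)$ vanish. In particular, the model is decoupled if and only if $\Delta_0=0$.*

*Proof.* In type I, a double pole of $h$ can only occur at a ramification point, and its leading term cancels in the orbit sum of $g$. The total residue of $h\,dx/K_y$ over $x=\infty$ is that of $dx/(tA_+(x))$, which is non-zero. The total residue over $y=\infty$ is its opposite.

In types II and III, $h$ has a pole of order 2 or 3 at $\gamma$. Its other poles are simple and lie at $-\gamma$ or $\sigma-\gamma$. The residues add up to zero, so the terms in $\xi^{-1}$ cancel. In type III, $\gamma$ is a ramification point of $x$ or $y$, so $2\gamma\equiv0$ and the terms in $\xi^{-2}$ cancel too.

Adding $F(x)$ or $G(y)$ to $h_1$ does not change the orbit sums in question. This proves necessity. Conversely, such additions move a polar part from $z$ to $-z$ or $\sigma-z$. So we can leave at most one pole in each orbit of the group. If the orbit contains a ramification point, we put the pole there and make its polar part odd. The orbit sum at the pole is now $-1$ or $-2$ times the polar part. If these sums vanish, the modified $h_1$ is constant. Taking traces gives $F$ and $G$ over the required field. ∎

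Up to a constant factor, $E$ therefore has divisor
$$\Delta=\Delta_0\Delta_1$$
and some order $m\ge1$. Here $\Delta_1=\langle\alpha\rangle-\langle\beta\rangle$ if $K(a,b)\neq0$. Otherwise $\Delta_1$ is $[\alpha]-[-\alpha]$ for $j=1$, and $[\alpha]$ for $j=2$. When $a=b=0$, $\Delta_1$ is the divisor $\Delta_0$ of the reversed model.

**Proposition 6.** *If $\Delta=0$, then the model is non-singular and one of (i), (ii), (iii) holds.*

The rest of this section proves this. Since
$$\langle\alpha\rangle-\langle\beta\rangle=[-\alpha](1-[\alpha+\beta])(1-[\alpha-\beta]),$$
$\Delta$ is a unit times a product of at most four binomials $1-[u_i]$. Such a product vanishes if and only if every character of $W/L$ is trivial on some $u_i$. If all $u_i\not\equiv0$, this has three consequences.

* The product is non-zero if the $u_i$ take at most two values up to sign, since no group is a union of two proper subgroups.
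* It is non-zero if the $u_i$ generate a group with cyclic torsion, since that group has an injective character.
* If a product of three binomials vanishes, then $u_1,u_2,u_3$ are the non-zero elements of a Klein four-group. Indeed, translation by $u_3$ must preserve $\{0,u_1+u_2\}$ and $\{u_1,u_2\}$.

Let $D(x)=(1/t-A_0(x))^2-4A_+(x)A_-(x)$, and define $\tilde D(y)$ similarly. For $a>0$, $D(a)$ is not a square, so the points $\pm\alpha$ are conjugate over $\mathbb C(t)$. For $b>0$, so are $\beta$ and $\sigma-\beta$. In contrast, points with a coordinate $0$ or $\infty$ do not depend on $t$.

It follows that $\Delta_1\neq0$ when $(a,b)\ne(0,0)$. Otherwise an element $z\mapsto\pm z+k\sigma$ of the group maps $\alpha$ to $\beta$. Then $ab>0$, and by conjugation this element maps $-\alpha$ to $\sigma-\beta$. Thus $(2k-1)\sigma$ is a period, which is impossible.

### 3.2. Singular models

**Lemma 7.** *For a singular model, $\alpha$ and $\beta$ lie outside $W_0=L_{\mathbb Q}+\mathbb Q\gamma+\mathbb Q\delta$, and $\Delta\ne0$.*

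*Proof.* At one of the points with $x=a$ we have $Y=O(t)$ and $\operatorname{val}U=0$. By (3), $e(2\alpha)$ is then not constant, so the translation by $2\alpha$ has infinite order. Conjugation inverts it and fixes the translations by $\sigma$, $2\gamma$ and $\gamma-\delta$. Thus $\alpha\notin W_0$, and likewise $\beta\notin W_0$.

Let $\chi(z)=(-1)^{\operatorname{val}e(z)}$ on differences of points defined over $\mathbb C((t))$. This character is trivial on $L$. In type I, $\operatorname{val}c_0=1$. By (3), $\operatorname{val}U$ is even where $x=a$ or $y=\infty$, and odd where $y=b$ or $x=\infty$. So $\chi(\gamma\pm\delta)=\chi(\alpha\pm\beta)=-1$. In type II, $\operatorname{val}U=\operatorname{val}V=1$ at $\gamma$, while $\operatorname{val}V=0$ at $-\gamma$. So $\chi(2\gamma)=-1$. Hence $\Delta_0\ne0$ in all types.

Take a linear form vanishing on $W_0$ but not at $\alpha$ or $\beta$. The part of $\Delta$ on which it is maximal is, up to a unit, $\Delta_0$ or $(1-[\alpha\pm\beta])\Delta_0$. This is a product of at most two non-zero binomials, or of three on which $\chi$ does not vanish. ∎

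### 3.3. Non-singular models

Blowing up the eight base points of the pencil $K=0$ gives a relatively minimal rational elliptic surface. We use [SS19] for the theory of such surfaces.

The fibre $t=0$ is a cycle containing the four lines $x=0$, $y=0$, $x=\infty$, $y=\infty$. Each blow-up at a node of this cycle inserts one component. Hence the distance $\ell_{++}$ between the lines $x=\infty$ and $y=\infty$ is 1, 2 or 3 in types I, II and III. Define $\ell_{+-},\ell_{--},\ell_{-+}$ likewise at the corners $(\infty,0),(0,0),(0,\infty)$. The cycle has length $n=\ell_{++}+\ell_{+-}+\ell_{--}+\ell_{-+}$. A corner with $\ell\ge2$ lies on $\mathcal E$. If $\ell=3$, it is a ramification point, so its coordinate satisfies $2z\equiv0$.

By Tate's parametrization, if $z,z'$ are defined over $\mathbb C((t))$, then $e(z-z')$ is a Laurent series. Its valuation $v(z-z')$ is, modulo $n$, the oriented distance between the components met by the two points. In particular,
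$$v(\tau)=n,\qquad v(\sigma)=\pm(\ell_{+-}+\ell_{-+})\pmod n.\tag{4}$$

When $n=4$, the character $\chi=(-1)^v$ is trivial on $L$. A point with $x=a>0$ meets the line $y=0$ or $y=\infty$, and similarly for $y=b>0$. Therefore
$$\chi(\gamma\pm\delta)=-1,\qquad\chi(2\alpha)=1,\qquad \chi(\alpha\pm\beta)=-1\ \text{ if } ab>0\text{ or }a=b=0.\tag{5}$$

Let $MW$ be the group of translations defined over $\mathbb C(t)$. It contains $\sigma$, so it has positive rank. The classification of [OS91] then gives the following.

* If $n\in\{5,7\}$, then $MW$ is torsion-free. Thus $MW/\mathbb Z\sigma$ has cyclic torsion.
* If $n=6$, then the torsion subgroup of $MW$ has order at most 3, and non-torsion elements have height at least $1/6$.

Assume now that $\Delta=0$, with $\Delta_0\neq0$ and $\Delta_1\ne0$. We must reach (iii).

**Excursions.** Suppose $a=b=0$. All the $u_i$ lie in $MW/\mathbb Z\sigma$, so $n\notin\{5,7\}$, and $n\ne4$ by (5). There are at least three binomials. After reversal, we may thus assume that $d_{-1,-1}\ne0$ and that the type is I or II.

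In type I, if $\ell_{+-},\ell_{-+}\ge2$, then $\beta\equiv\pm\gamma$ and $\alpha\equiv\pm\delta$. Otherwise one of these two distances is 3, say $\ell_{+-}$, and $2\beta\equiv2\gamma\equiv0$. Either way the $u_i$ take at most two values up to sign, a contradiction.

In type II, $\alpha+\beta$, $\alpha-\beta$ and $2\gamma$ form a Klein group, so $2\alpha\equiv2\beta\equiv2\gamma\not\equiv0$. No $\ell$ equals 3, so $n=6$ and $v(\sigma)$ is odd. Thus $\sigma\notin2MW$, and $MW/\mathbb Z\sigma$ has at most one element of order 2. This is again a contradiction.

**Other specializations.** By symmetry, suppose $a>0$. Type III is impossible, since $\Delta_0$ is then a unit. In type II, the Klein condition gives $2\alpha\equiv2\gamma$. We use two observations.

First, $\Delta_0$ is supported on one coset of $MW$. So the part of $\Delta_1$ in each coset annihilates $\Delta_0$, and cannot consist of a single term.

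Second, suppose that a translation $\theta\in MW$ maps the curve $\{x=a\}$ to $\{y=b\}$, with $b>0$. It extends to an automorphism of the surface, on which these curves are full fibres of $x$ and $y$. So $y\circ\theta$ is a Möbius function of $x$ with constant coefficients. The components of the fibre $t=0$ contracted by $x$, or by $y$, lie over $0$ and $\infty$. Hence $y\circ\theta$ is $bx/a$ or $ab/x$. Moreover $\theta$ preserves
$$t\omega\,dz=\pm\frac{dx}{x\sqrt{D(x)}}=\pm\frac{dy}{y\sqrt{\tilde D(y)}},$$
so $\tilde D(y\circ\theta)=D(x)$. The analogous statement holds if $\theta$ preserves $\{x=a\}$.

*Case 1: $2\alpha\notin MW$.* The type is I. By the first observation, $b>0$ and, after possibly replacing $\beta$ by $\sigma-\beta$, we have $T=\alpha-\beta\in MW$ and $(1-[T])\Delta_0=0$. So $T$, $\gamma+\delta$ and $\gamma-\delta$ form a Klein group.

Rescale so that $a=b=1$, and let $\theta(z)=z-T$. If $y\circ\theta=x$, then $T\equiv\gamma\pm\delta$, which is excluded. Hence $\tilde D(1/x)=D(x)$. The coefficient of $1/t$ gives $d_{1,0}=d_{0,-1}$ and $d_{-1,0}=d_{0,1}$. The remaining terms give
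$$(d_{1,1}-d_{-1,-1})\,(d_{0,1}/x+d_{-1,1}/x^2-d_{0,-1}x-d_{1,-1}x^2)=0,$$
so $d_{1,1}=d_{-1,-1}$.

Since $2\gamma\equiv2\delta\not\equiv0$, we have $\ell_{+-},\ell_{-+}\le2$. Now $n=4$ is excluded by (5), and $n=5$ by cyclic torsion. Hence $d_{1,-1}=d_{-1,1}=0$, and a rescaling with $cc'=1$ gives (B).

*Case 2: $T=2\alpha\in MW$.* By conjugation, $T$ exchanges $\alpha$ and $-\alpha$, so it has order 2. Rescale so that $a=1$. The second observation gives $D(1/x)=D(x)$, so $A_0$ and $A_+A_-$ are invariant under $x\mapsto1/x$.

The four roots in $\mathbb P^1$ of the quadratics $xA_\pm$ differ from 1, so they form two pairs of inverses. If each quadratic carries one pair, the model has a vertical symmetry and a finite group. Hence $A_-(x)$ is proportional to $A_+(1/x)$. After rescaling $y$, we get $P(1/x,1/y)=P(x,y)$. This symmetry preserves $dz$ and maps $\alpha$ to $-\alpha$, so it is the translation $T$.

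If $b>0$, the first observation gives $2\beta\in MW$. The same argument then provides a centre of symmetry of ordinate $b$. A centre is the unique minimum of $P$ on $\mathbb R_{>0}^2$, so $b\in\{0,1\}$.

Suppose the type is I. If $d_{1,-1}\ne0$, then $n=4$ and (5) gives a contradiction. (For $b=0$, apply it to $(1+[T])\Delta_0=0$.) So $d_{1,-1}=d_{-1,1}=0$, and $b=1$ gives (A). If $b=0$, we may take $\beta\equiv\gamma$ and $\delta=\gamma+T$. Then $\langle\gamma\rangle\Delta_0=0$ and $\Delta_0=(1-[T])\langle\gamma\rangle$. Thus $\Delta_0^2=0$, which is impossible.

Suppose the type is II. Then $P$ is as in (iii) with $u=x/y$, and $p_3\neq0$ since the group is infinite. So $n=6$. The point $(0,0)$ is $\gamma+T$, and $T\equiv2\gamma$ gives $\gamma+T=k\sigma-\gamma$ on $\mathcal E$ for some integer $k$.

The section $(0,0)$ is disjoint from the sections $-\gamma$ and $\sigma-\gamma$, and lies at distance 2 from each on the cycle. By Shioda's height formula, $k\sigma$ and $(k-1)\sigma$ have height at most $2-\frac{2\cdot4}{6}=\frac23$. Hence $-1\le k\le2$. The values 0 and 1 are impossible, as $(0,0)$ and $(\infty,\infty)$ share no coordinate. For $k=2$, the points $(-p_3/p_2,\infty)$ and $(-p_2/p_3,0)$ have opposite coordinates $z$, so $p_3=p_2$. Symmetrically, $k=-1$ gives $p_3=p_1$. This is (C), and Proposition 6 is proved. ∎

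## 4. Differential transcendence

### 4.1. A criterion

Let $\mathcal M$ be the field of germs of meromorphic functions at $\eta=0$. Let $H(\xi,\eta)$ be meromorphic for $\xi\in\mathbb C$ and $\eta$ small, with poles on a locally finite family of holomorphic graphs $\xi=\lambda(\eta)$, where $\lambda(0)\ne0$. Define $\hat H\in\mathbb C[[\eta]]$ by replacing $\xi^n$ with $n!\,(i\eta/2\pi)^{n+1}$ in the Taylor series of $H$. For $\mu\ne0$, put
$$J_\mu=\sum_{\lambda(0)=\mu}\operatorname*{Res}_{\xi=\lambda(\eta)}H(\xi,\eta)e(\xi/\eta)\ \in\ \mathcal M\,e(\mu/\eta).$$

**Proposition 8.** *If $\hat H$ is D-algebraic over $\mathcal M$, then $J_\mu=0$ for all but finitely many $\mu$.*

*Proof.* Let $\Pi$ be a non-zero differential polynomial over $\mathcal M$ with $\Pi(\hat H)=0$, of least total degree $d$. Fix a ray $\arg\xi=\vartheta$ and a large $\rho$ different from all $|\lambda(0)|$. Let $\Gamma_\pm=[0,\rho e^{i(\vartheta\pm\varepsilon)}]$, with $\varepsilon$ so small that all values $\lambda(0)$ on or between these segments lie on the ray.

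Let $\eta$ tend to 0 in a thin sector around $\arg\eta=\vartheta-\pi/2$. Call a holomorphic function *negligible* if it is $O(e^{-2\pi\rho'/|\eta|})$ on such a sector, for some $\rho'>\rho-1$. The functions
$$Y_\pm=\int_{\Gamma_\pm}H(\xi,\eta)e(\xi/\eta)\,d\xi$$
both have asymptotic expansion $\hat H$.

We claim that $\Pi(Y_\pm)$ is negligible. Write $H=\sum H_j(\xi)\eta^j$ on a convex neighbourhood of $\Gamma=\Gamma_\pm$, with $|H_j|\le C^{j+1}$. Let $\partial^{-1}$ denote integration from 0. Since $|\partial^{-l}H_j|\le C^{j+1}|\xi|^l/l!$, the series $B=\sum(-2\pi i)^j\partial^{-j}H_j$ converges there. The same bound and integration by parts show that $Y_\pm-\int_\Gamma B(\xi)e(\xi/\eta)\,d\xi$ is negligible.

Modulo negligible functions, the expressions $\eta^{-n}\int_\Gamma B(\xi)e(\xi/\eta)\,d\xi$, with $B$ holomorphic near $\Gamma$, form a differential ring in which products correspond to convolutions. This ring contains $\mathcal M$, by the previous step applied to functions independent of $\xi$. If such an expression has asymptotic expansion zero, then $B=0$ by Watson's lemma. This proves the claim.

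By the residue theorem, $Y_+-Y_-$ equals $J=-2\pi i\sum J_\mu$ up to a negligible function, where $\mu$ runs over the ray with $|\mu|<\rho$. Expand
$$\Pi(Y+J)=\Pi(Y)+\sum_{\nu\ne0}e(\nu/\eta)\Pi_\nu(Y).$$
The sum is finite, each $\nu$ lies on the ray, and each $\Pi_\nu$ is a differential polynomial over $\mathcal M$ of degree less than $d$.

Suppose that $\Pi_\nu\ne0$ for some $|\nu|<\rho-1$, and take the smallest such $\nu$. Then $\Pi_\nu(\hat H)\ne0$ by minimality of $d$. So $\Pi(Y_+)-\Pi(Y_-)$ is not negligible, a contradiction.

Thus $\Pi_\mu=0$ for $|\mu|<\rho-1$. Its part of degree $d-1$ gives the polynomial identity
$$\sum_j\frac{\partial\Pi^{\rm top}}{\partial Y^{(j)}}\,J_\mu^{(j)}=0,$$
where $\Pi^{\rm top}$ is the part of $\Pi$ of degree $d$. The coefficient of a suitable monomial is a non-trivial linear differential equation for $J_\mu$, independent of $\vartheta$ and $\rho$. The non-zero $J_\mu$ are linearly independent, so there are finitely many. ∎

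### 4.2. Application to quadrant walks

For an odd prime $N$ and $p/N\in I$, take $\eta=N\sigma-p$ as local coordinate. Write $w^\circ$ for the value of $w$ at $\eta=0$. Thus $L^\circ=\frac1N\mathbb Z+\mathbb Z\tau^\circ$, or $\frac1N\mathbb Z$ in the singular case. The kernel of $w\mapsto w^\circ$ on $L_{\mathbb Q}$ is $\mathbb Q\eta$.

**Lemma 9.** *Let $w\in W\setminus L_{\mathbb Q}$ be holomorphic near $I$. As $N\to\infty$, all but $o(N)$ fractions $p/N\in I$ satisfy $w^\circ\notin L^\circ$. In the singular case, all but finitely many rational points of $I$ satisfy $w^\circ\notin\mathbb Q$.*

*Proof.* After subtracting one of finitely many multiples of $\tau$, we must count the $p$ with $Nw(p/N)\in\mathbb Z$. Their number is bounded if $w$ is not real on $I$. It is at most 1 if $w$ is affine in $\sigma$.

Otherwise we use Jarník's convexity argument. Between consecutive zeros of $w''$, three solutions $p<p'<p''$ give a non-zero second divided difference of $p\mapsto Nw(p/N)$. It is $O(1/N)$, and at least $(p''-p)^{-3}$ in modulus. So there are $O(N^{2/3})$ solutions.

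For the last claim, apply to $(e(w),e(\sigma))$ the Ihara–Serre–Tate theorem [La65]: an irreducible curve in $(\mathbb C^*)^2$ with infinitely many torsion points satisfies an equation $X^iY^j=1$ with $(i,j)\ne(0,0)$. ∎

**Proposition 10.** *If $Q(a,b)$ is D-algebraic, then $\Delta=0$.*

*Proof.* We view $\Delta$ as an $L$-periodic function on $W$. We first show that for each $p/N$, and all but finitely many $\mu\ne0$,
$$\sum_{k\ge1}k^{m-1}\sum_{\substack{\lambda\in W/\mathbb Z\eta\\ k\lambda^\circ=\mu}}\Delta(\lambda)\,e(k\lambda/\eta)=0.\tag{6}$$

Put $\Psi(\xi)=\sum_{|l|<N/2}\Phi(\xi+l\sigma)$. By Proposition 3, $f$ equals $\sum_{n\ge n_0}\Psi(n\eta)$ modulo $\mathcal M$. Let $\Psi_*$ be $\Psi$ minus its polar parts at the poles $\lambda$ with $\lambda^\circ=0$.

Take a closed sector of the upper half-plane containing none of the remaining values $\lambda^\circ$. There the $\xi$-derivatives of $\Psi_*$ are $O((1+|\xi|)^{-2})$, uniformly for small $\eta$. So the Euler–Maclaurin formula applies along $\eta\mathbb R_+$. The removed polar parts sum to polygamma values at $n_0-\lambda/\eta$. Together with the integral term, whose logarithmic divergence cancels theirs, they contribute an element of $\mathcal M+\mathcal M\log\eta$. Modulo this space, $f$ has the asymptotic expansion
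$$-\sum_{l\ge1}\frac{B_{2l}}{(2l)!}\eta^{2l-1}\Psi_*^{(2l-1)}(0)=\frac{\hat H}{\eta},\qquad H=\sum_{k\ge1}\frac{\Psi_*(\xi/k)-\Psi_*(-\xi/k)}{k}.$$
The equality is Euler's formula $2\zeta(2l)(i/2\pi)^{2l}=-B_{2l}/(2l)!$.

A differential equation for $Q(a,b)$ persists in $\Omega$ and passes to asymptotic expansions. So Proposition 8 applies to $H$. Now $\Psi(\xi)-\Psi(-\xi)=\sum_lE(\xi+l\sigma)$, and the elements $-l\sigma+\text{period}$ represent each class of $L/\mathbb Z\eta$ once. Therefore $J_\mu$ involves only the orbit sums of $E$. It is a non-zero element of $\mathcal M$ times the left side of (6), which proves (6).

Suppose now that $\Delta\ne0$, and let $Z$ represent its support modulo $L$. This support is symmetric, and $\|\Delta\|:=\sum_{z\in Z}|\Delta(z)|\le16$. We contradict (6) in three cases.

**Case 1: $Z\not\subset L_{\mathbb Q}$.** By Lemma 7 this includes all singular models. Choose $z\in Z\setminus L_{\mathbb Q}$ whose image in $W/L_{\mathbb Q}$ is the farthest from the origin on its ray. For $\lambda\in z+L$, consider the finite sum
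$$A(\lambda)=\sum_{u\in\mathbb Q_{>0}}u^{-m}\Delta(u\lambda).$$
The relevant $u$ are at most 1 and lie in a fixed finite set, with common denominator $q$. Thus $A$ is $qL$-periodic.

We claim that $A$ is not identically zero. Each $z'\in Z$ with $z'\in uz+L_{\mathbb Q}$ and $0<u<1$ contributes for a proportion at most $2^{-\operatorname{rank}L}$ of the $\lambda$. In the non-singular case there are at most 7 such $z'$, each with proportion at most $1/8$. So $A(\lambda)=\Delta(z)$ for some $\lambda$.

In the singular case, Lemma 7 shows that two classes on one ray have ratio 1 if both involve $\alpha$, or both involve $\beta$. So the classes $z'$ lie in a single translate of the support of $\Delta_0$, and number at most 4. If every $\lambda$ receives a contribution, then there are exactly four, all with $u=1/2$, and their contributions are disjoint. Their coefficients take both signs, so $A$ is not constant. The claim follows.

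Let $\lambda$ range over a coset of $qL$ on which $A\ne0$. The function
$$\mathcal J_\lambda(X)=\sum_{u\in\mathbb Q_{>0}}\ \sum_{r\in\mathbb Q/\mathbb Z}\Delta(u\lambda+r\eta)\,\kappa_m(uX+r)\tag{7}$$
has at most 16 terms. It is rational in $e(X/q)$, of degree at most $j_1=16mq$, and it has a pole at $X=0$ because $A(\lambda)\neq0$. So its coefficient of $e(jX/q)$ is non-zero for some $1\le j\le j_1$.

Take $\mu=j\lambda^\circ/q$. This coefficient, multiplied by $e(j\lambda/(q\eta))$, is the sum of the terms $(k,\lambda')$ of (6) with $k\lambda'-j\lambda/q\in\mathbb Q\eta$. Call any other term *accidental*.

Fix $k_1>16j_1^3$. Apply Lemma 9 to $z$, and to those $qkz'-jz$ that are not in $L_{\mathbb Q}$, for $k\le k_1$, $j\le j_1$ and $z'\in Z$. We obtain a fraction $p/N$ for which no accidental term has $k\le k_1$.

For $k>k_1$ and given $j,z'$, the $\lambda^\circ$ concerned lie in a coset of $(qk/j)L^\circ$. In the non-singular case, this coset has density $(j/k)^2$ relative to $qL^\circ$. These densities may be added over $k$ by dominated convergence, since $z'^\circ+L^\circ$ has $O(\rho^2)$ non-zero points of modulus at most $\rho$, for all $\rho>0$. In the singular case the relative density is $j/k$, and at most one $k$ occurs for given $j,z'$, because $z^\circ\notin\mathbb Q$.

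In both cases the total density is at most $16j_1^3/k_1<1$. So infinitely many $\lambda^\circ$ have no accidental term, and (6) fails for infinitely many $\mu$.

In the two remaining cases $Z\subset L_{\mathbb Q}$ and the model is non-singular. Fix any $p/N$, and let $\Lambda\simeq\mathbb Z^3$ be the group generated by $L$ and $Z$. We use a standard sieve fact: primitive vectors have positive density in a coset of a finite-index sublattice of $\mathbb Z^3$, unless this coset lies in $q\mathbb Z^3$ for some prime $q$.

**Case 2: $m\ge2$.** Up to sign, $Z$ is contained in $\{\alpha\pm\gamma,\beta\pm\gamma\}$ or in $\{\alpha\pm\gamma,\alpha\pm\delta\}$. Each element of either list is a signed sum of the other three.

Choose $z\in Z$ with $|\Delta(z)|$ maximal. Then $\Lambda$ is generated by $L$, $z$ and at most two more elements, so $z+L\not\subset q\Lambda$ for every prime $q$. We can therefore choose $\lambda\in z+L$ primitive in $\Lambda$ and outside finitely many planes, so that $\lambda^\circ\ne0$ and (6) holds on the whole ray $\mathbb Q_{>0}\lambda^\circ$.

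The series (7) now vanishes for $\operatorname{Im}X>0$. Put $X=i\varepsilon$ and let $\varepsilon\to0$. The terms with $r\ne0$ contribute $O(1/\varepsilon)$. Multiplying by $\varepsilon^m$ and using dominated convergence gives $\sum_{u\ge1}u^{-m}\Delta(u\lambda)=0$, where $u$ is an integer by primitivity. This is impossible, since $\sum_{u\ge2}u^{-m}<1$.

**Case 3: $m=1$.** Here the type is I, and $\Delta$ is even with total sum 0. Let $\psi:L\to\mathbb Z$ be a primitive linear form with $d=\psi(\eta)\ne0$, extended to $L_{\mathbb Q}$. For $\mu=w^\circ$ with $w\in L_{\mathbb Q}$, multiplying (6) by $e(\psi(w)/d-w/\eta)$ replaces $e(k\lambda/\eta)$ with $e(k\psi(\lambda)/d)$.

Sum over $0<|\mu|\le\rho$, divide by $\rho^2$ and let $\rho\to\infty$, with the same domination as in Case 1. The character $e(k\psi/d)$ has mean zero on $L/\mathbb Z\eta$ unless $d$ divides $k$. Hence
$$\sum_{k\ge1}k^{-2}\sum_{z\in Z}\Delta(z)\,e(k\psi(z))=0.\tag{8}$$

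Call a prime $q$ *bad* if $L/q\subset\Lambda$. Apply the sieve fact to the dual lattice. It shows that a character of $\Lambda/L$ has the form $e(\psi)$, with $\psi$ as above, unless it is trivial on $L/q$ for a bad prime $q$.

The valuation $v$ is integral on $\Lambda$. So by (4), a bad prime divides $\ell_{++}+\ell_{--}\in\{2,3,4\}$. There is thus at most one bad prime.

Let $\pi_k$ be the operator $[z]\mapsto[kz]$. The operator $\sum k^{-2}\pi_k$ has inverse $\prod_{q\text{ prime}}(1-q^{-2}\pi_q)$. If no prime is bad, (8) therefore gives $\Delta=0$.

If $q$ is bad, (8) shows that $\sum k^{-2}\pi_k\Delta$ is invariant under $L/q$. The Euler factors at other primes preserve this invariance. So $\Delta=(1-q^{-2}\pi_q)\Delta'$ with $\Delta'$ invariant. Writing $\Delta'(z)=\Theta(qz)$, we get
$$\Delta(z)=\Theta(qz)-q\,\Theta(z),$$
where $\Theta$ is a finitely supported function on $L_{\mathbb Q}/L$.

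Every point is $q^jz$ for some $z$ outside the support of $\Theta$, so $\Theta$ is integer-valued. Moreover $\|\Delta\|\ge(q^3-q)\|\Theta\|$. Thus $\Theta$ is unique, hence even. Summing the relation shows that its total sum is 0.

As $\|\Delta\|\le16$, this forces $q=2$ and $\Theta=[z_1]-[z_2]$, with $2z_1\equiv2z_2\equiv0$. But then $\|\Delta\|$ is 18 if some $z_i\equiv0$, and 20 otherwise. This last contradiction ends the proof. ∎

Propositions 6 and 10 show that $Q(a,b)$ is D-transcendental outside cases (i)–(iii).

## 5. Differential algebraicity

It remains to prove that $Q(a,b)$ is D-algebraic but not D-finite in cases (i)–(iii). The model is then non-singular, by Lemmas 5 and 7. Reading excursions backwards reduces (ii) to (i).

Call $w(z)$ *special* if it is meromorphic with periods $1$ and $\sigma$, has its poles in $W$, and has polar coefficients in $\mathbb K$. Write $\operatorname{ct}_zw$ for the constant term of its Laurent series at $z$. Let $\mathcal W$ be the $\mathbb K$-span of the differences $\operatorname{ct}_zw-\operatorname{ct}_{z'}w$ and of the Laurent coefficients of positive order of $w$ at $z$, for $w$ special and $z,z'\in W$.

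**Lemma 11.** *In cases (i) and (iii), $Q(a,b)\in\mathbb C(t)+\mathcal W$.*

*Proof.* By the proof of Proposition 3, $r$ and $s=h-r$ extend meromorphically to $\mathbb C$, with poles in $W$ and polar coefficients in $\mathbb K$. They satisfy $r(-z)=r(z)$ and $s(\sigma-z)=s(z)$. Hence
$$r(z+\sigma)-r(z)=h(z+\sigma)-h(-z),$$
which gives all the $\sigma$-periodicities used below.

The function $r(z+\tau)-r(z)$ is special, and changes sign under $z\mapsto-z-\tau$. Its constant terms therefore lie in $\mathcal W$. So for $x_0\in\mathbb P^1(\mathbb C)$, the class of $\operatorname{ct}_zr$ modulo $\mathbb C(t)+\mathcal W$ is the same at all $z$ with $x(z)=x_0$. Call it $\mathbf r(x_0)$, and define $\mathbf s(y_0)$ likewise. The constant terms of $F(x)$ and $G(y)$ at such points are Galois invariant, hence rational in $t$. When $K(a,b)\ne0$, we must show that $\mathbf r(a)+\mathbf s(b)=0$.

In case (i), this follows because $w=r-F(x)=G(y)-s$ is special. If $K(a,b)=0$, then $td_{0,-1}Q(0,0)$ is the ratio of the coefficients of order $j$ of $F(x)+w$ and of $x$ at $\alpha$. It again lies in $\mathbb C(t)+\mathcal W$.

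In case (iii), the map $(x,y)\mapsto(1/x,1/y)$ is a translation $T$ of order 2. We claim that $xy+1/(xy)$ decouples. For (A) and (B), this is the equation $P=1/t$.

For (C), say with $p_3=p_2$, we have $p_1\neq0$ since the group is infinite. The curve contains the chain of points
$$(\infty,\infty),\quad(-1,\infty),\quad(-1,0),\quad(0,0).\tag{9}$$
Thus $\gamma+T\equiv-\gamma$ and $(1+[T])\Delta_0=0$, so Lemma 5 applies to $h(z)+h(z+T)$.

Writing $xy+1/(xy)=F(x)+G(y)$, we obtain the special function
$$r(z)+r(z+T)-F(x)=G(y)-s(z)-s(z+T).$$
Therefore
$$\mathbf r(a)+\mathbf r(1/a)+\mathbf s(b)+\mathbf s(1/b)=0.\tag{10}$$
This settles (A).

In (B), the exchange of $x$ and $y$ is a reflection $z\mapsto T'-z$, with $2T'=\sigma$ on $\mathcal E$. Then $r(z)-s(T'-z)$ is special, so $\mathbf r(a)-\mathbf s(a)=\mathbf r(1/a)-\mathbf s(1/a)$, and (10) concludes.

In (C), the identity $r+s=h$ at the points (9) gives $\mathbf s(0)=\mathbf s(\infty)$ and $\mathbf r(0)=\mathbf r(\infty)$. Again (10) concludes. ∎

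**Lemma 12.** *Every element of $\mathcal W$ is D-algebraic, and only $0$ is D-finite.*

*Proof.* The first claim follows the argument of [BBR16, Section 5]. By the Picard–Fuchs equations, $\omega$ and $\omega z$ are D-finite for $z\in W$. The partial derivatives of Jacobi's function $\theta_1(z|\sigma)$ generate a ring of finite transcendence degree, by the heat equation and the equations of Weierstrass and Ramanujan. So its derivatives at $(z(t),\sigma(t))$ are D-algebraic in $t$. Up to a constant, a special function is a $\mathbb K$-combination of derivatives of $\log\theta_1(z-z_i|\sigma)$. The first claim follows.

Let $u\in\mathcal W$ be D-finite. After shrinking $I$, it continues meromorphically across $I$. Choose $p/N$ by Lemma 9, applied to those differences between evaluation points and poles that are not in $L_{\mathbb Q}$.

Complete $\eta$ to a basis $(\eta,\eta')$ of $\mathbb Z+\mathbb Z\sigma$, so that $\eta'^\circ=\pm1/N$. Up to a constant, a special function is a $\mathbb K$-combination of the symmetric sums
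$$\sum_{n\in\mathbb Z}\frac\pi\eta\cot\frac{\pi(z-z_i+n\eta')}{\eta}$$
and their $z$-derivatives.

Let $\eta\to0$ along a generic ray in the upper half-plane. If a numerator vanishes at $\eta=0$, then it lies in $\mathbb Q\eta$, and the argument of the cotangent is constant. All other cotangents equal $\pm i$ up to summable, exponentially small errors.

So $u$ differs from a finite sum $\sum_{j\ge1}c_j\eta^{-j}$, with $c_j\in\mathbb K$, by an exponentially small term. Both are meromorphic, hence equal. Elements of $\mathbb K$ are Puiseux series at $t=0$, whereas $\sigma$ involves $\log t$ by (4). Thus $\sigma$ is transcendental over $\mathbb K$. Comparing the expressions obtained from two different fractions $p/N$ gives $u=0$. ∎

So $Q(a,b)$ is D-algebraic, and it can be D-finite only if it is rational. The next lemma completes the proof of Theorem 2.

**Lemma 13.** *For a non-singular model, $Q(a,b)$ is not rational.*

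*Proof.* Let $(x_0,y_0)$ minimize $P$ on $\{x\ge a,\ x>0,\ y>0\}$, and put $t_0=1/P(x_0,y_0)$. For $0<t<t_0$ we have $K(x_0,y_0)<0$, so (1) gives $R(x_0)\le x_0y_0$. Hence $Q(a,0)$ converges at $t_0$.

Give the step $(i,j)$ probability $t_0d_{i,j}x_0^iy_0^j$. The drift is horizontal and non-negative, and it vanishes unless $x_0=a$. For large $n$, with probability at least $1/2$, an $n$-step walk stays within $n^{2/3}$ of its mean path.

The steps generate a lattice as a semigroup, and the origin communicates in both directions with points far from the axes. So adding $O(n^{2/3})$ steps at both ends turns such a walk into a quadrant walk from the origin to the $x$-axis, ending at the origin if the drift is zero. Thus the radius of convergence of $Q(a,0)$ is exactly $t_0$.

The same reasoning applies to $Q(0,b)$. Therefore $Q(0,0)$, and $R(a)+S(b)-R(0)$ for $(a,b)\ne(0,0)$, have non-negative coefficients and converge at their finite radius. By Pringsheim's theorem they are not rational. ∎

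## 6. Final comments

* Case (iii) is not contained in case (i). Take $P=2(x+1/x)+y+1/y+x/y+y/x$. The product of the two generators fixes $(1,1)$ with Jacobian trace $-4/3$, so the group is infinite. By (9), $2\gamma$ is congruent to a non-zero torsion point, so the model is not decoupled. Here $Q(1,1)$, $Q(1,0)$ and $Q(0,1)$ are D-algebraic, while $Q(0,0)$ is D-transcendental.
* We have not treated other starting points, nor values of $(a,b)$ outside $\mathbb R_{\ge0}^2$. For other starting points, the orbit sums mix several orders, and the three cases of Proposition 10 would have to be revisited.
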